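\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\LL}{\mathcal{L}}

\title{On Trees That Large Sets of Lines Do Not Support:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of $n$ lines in the plane is universal for trees if, however its lines are assigned bijectively to the vertices of an $n$-vertex tree, the tree has a crossing-free straight-line drawing with each vertex on its own line. Answering a question of Dujmovi\'c et al., Fulek and Neuwirth showed that a sufficiently large set of lines is never universal for trees. We give a short, self-contained proof of their theorem. It rests on Ramsey's theorem, the non-planarity of $K_{3,3}$, and one inequality between slopes.
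\end{abstract}

\section{Introduction}

By an \emph{embedding} of a graph we mean a drawing in the plane in which the vertices are distinct points, the edges are straight-line segments, and no edge has an interior point in common with another edge or a vertex. We identify vertices and edges with the points and segments representing them.

A point set is \emph{$n$-universal} if every planar graph on $n$ vertices has an embedding whose vertices belong to it. Grids of quadratic size have this property~\cite{fpp,schnyder}, and a recent preprint of Gordon~\cite{gordon} reduces the size to $n^{1+o(1)}$. At least $(1.293-o(1))n$ points are necessary~\cite{sss}.

The corresponding question for lines is of interest only when each vertex is told which line to use, since otherwise any $n$ lines accommodate any planar graph on $n$ vertices~\cite{dl,pt}. A \emph{labelling} of a graph $G=(V,E)$ by a set of lines $\LL$ is an injection $\iota:V\to\LL$. An embedding \emph{respects} $\iota$ if every vertex $v$ lies on $\iota(v)$. Following Dujmovi\'c et al.~\cite{deklww}, we call $\LL$ \emph{universal (for trees)} if every labelling of every planar graph (tree) on $|\LL|$ vertices is respected by some embedding.

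Large sets of concurrent lines are not universal~\cite{deklww}, and Dujmovi\'c and Langerman~\cite{dl} extended this to all large sets of lines. Fulek and Neuwirth then showed that trees already suffice as counterexamples. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Fulek and Neuwirth~\cite{fn}]\label{thm:main}
There is an integer $n_0$ such that every set of at least $n_0$ lines in the plane fails to be universal for trees.
\end{theorem}

Some restricted classes of trees behave differently. For example, concurrent lines support all lobsters~\cite{deklww}.

The proof in~\cite{fn} is the only earlier one we know of. We keep its general plan, which is to force many paths to wind around the crossings of the lines and then to find among their edges a cyclic configuration that cannot be straight. Most of the work in~\cite{fn} goes into the first task. There, the lines are regularized, the tree is pruned until its paths are uniform with respect to a grid of regions, and channels bounded by such paths (``tubuses'') are followed through the grid. We replace all of this by two short applications of the non-planarity of $K_{3,3}$. The first reduces the problem to embeddings that avoid the convex hull of the crossings, and the second produces the winding. Our final configuration uses two groups of lines and is excluded by comparing slopes.

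Section~2 contains a Ramsey-type lemma, a topological lemma and a geometric lemma, each with a note on its origin. Theorem~\ref{thm:main} is proved in Section~3, and Section~4 closes with some remarks.

\section{Preliminaries}

A set of lines is in \emph{general position} if no line is vertical, no two are parallel, no three are concurrent, and no three crossings determined by six distinct lines are collinear. The \emph{core} of such a set, of size at least three, is the convex hull of its crossings. It is a convex polygon with non-empty interior.

Our first lemma is a form of the same-type lemma for line arrangements of Dujmovi\'c and Langerman~\cite{dl}, which follows B\'ar\'any and Valtr~\cite{bv}. The idea of placing small obstructions on groups of lines with well-separated cores also comes from~\cite{dl}. Since we need no bounds, Ramsey's theorem~\cite{ramsey} gives a direct proof.

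\begin{lemma}\label{lem:cores}
Let $m,k\ge3$. Every sufficiently large set of lines in general position has $m$ disjoint subsets of size $k$ such that no line of the plane meets three of their cores. In particular, these cores are pairwise disjoint.
\end{lemma}

\begin{proof}
Order the lines arbitrarily. Color every six lines $l_1<\dots<l_6$ by the orientation of the triple $(l_1\cap l_2,\ l_3\cap l_4,\ l_5\cap l_6)$. By Ramsey's theorem there are $mk$ lines all of whose six-element subsets have the same color. Split them into $m$ blocks of $k$ consecutive lines. Given three blocks, the orientation determinant has the same non-zero sign for all choices of one crossing from each block. The determinant is affine in each of its three points, so it has this sign for all choices of one point from each of the three cores. Thus no line meets three cores. If two cores shared a point, some line through that point would also meet a third core.
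\end{proof}

In a rooted tree, a \emph{branch} at a vertex $v$ consists of an edge from $v$ to a child, together with the subtree rooted at that child. The next lemma is a version of a standard obstruction to level planarity; see~\cite{hkl} and~\cite[Lemma~1]{agkn}. Here the edges may be arbitrary simple arcs.

\begin{lemma}\label{lem:fork}
Let a tree with root $r$ be drawn in the plane without crossings. Let $v_1,v_2,v_3$ be children of $r$, and let $A_i,B_i$ be two branches at $v_i$. There are no disjoint closed convex sets $X,Y$ with non-empty interiors such that, for $i=1,2,3$,
\begin{center}
$rv_i$ avoids $X\cup Y$, \qquad $A_i$ meets $X$ but not $Y$, \qquad $B_i$ meets $Y$ but not $X$.
\end{center}
\end{lemma}

\begin{proof}
Suppose there are. Follow a path in $A_i$ from $v_i$ until it first hits $X$, and continue along a segment to a fixed interior point $x$ of $X$. The three hitting points are distinct boundary points of $X$, so the three segments share only $x$. Join each $v_i$ to an interior point $y$ of $Y$ in the same way, using $B_i$. Together with the edges $rv_i$, this is a crossing-free drawing of $K_{3,3}$ with parts $\{v_1,v_2,v_3\}$ and $\{r,x,y\}$, which is impossible.
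\end{proof}

We also use two standard consequences of the Jordan curve theorem. They concern arcs in a closed half-plane or strip. The boundary of a vertical strip is read cyclically, up its right side and down its left side.
\begin{enumerate}[(J1)]
\item Arcs that start at an interior point $r$, are otherwise disjoint, and meet the boundary only in their last points, reach the boundary in the cyclic order in which they leave $r$.
\item Two arcs whose four endpoints alternate along the boundary intersect.
\end{enumerate}

\paragraph{Unrolling the complement of the core.}
Let $\LL=\{l_0,\dots,l_{N-1}\}$ be in general position, indexed by increasing slope, and let $K$ be its core. Removing $K$ from $l_t$ leaves a \emph{positive} ray, on which $x\to+\infty$, and a \emph{negative} ray. These $2N$ rays are pairwise disjoint. In counterclockwise order they are the positive rays of $l_0,\dots,l_{N-1}$ followed by the negative rays of $l_0,\dots,l_{N-1}$. They cut the annulus $\mathbb R^2\setminus K$ into $2N$ sectors, each homeomorphic to a strip.

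We may therefore give the universal cover of $\mathbb R^2\setminus K$ coordinates $(\varphi,h)\in\mathbb R^2$ with the following properties. The deck transformations shift $\varphi$ by multiples of $2N$. For $s\in\mathbb Z$ and $0\le t<N$, the vertical line $\varphi=sN+t$ covers the positive ray of $l_t$ if $s$ is even and the negative ray if $s$ is odd. Along each of these lines, $h$ increases away from $K$. We say that the points with $\varphi=sN+t$ lie in \emph{sheet} $s$. The words left and right will always refer to $\varphi$.

Consider an embedding of a tree that respects a labelling by $\LL$ and avoids $K$. Its preimage in the cover consists of pairwise disjoint copies of the tree, its \emph{lifts}, which are translates of one another. Every edge $uv$ of a lift has two properties.
\begin{enumerate}[(E1)]
\item It meets each line $\varphi=t$, $t\in\mathbb Z$, at most once, and it stays in the closed vertical strip between $u$ and $v$. The sheets of $u$ and $v$ differ by at most one.
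\item If these sheets differ, the slope of $uv$ in the plane lies strictly between the slopes of $\iota(u)$ and $\iota(v)$.
\end{enumerate}
Indeed, no point outside $K$ lies on two lines of $\LL$. Hence $uv$ is contained in no line of $\LL$, and meets each of them at most once. This gives the first sentence of (E1). It also gives $|\varphi(u)-\varphi(v)|<N$, because $\varphi=t$ and $\varphi=t+N$ cover the two rays of one line. In (E2), one endpoint is on a positive ray and the other on a negative ray. So the $x$-coordinate of $\iota(u)\cap\iota(v)\in K$ lies strictly between those of $u$ and $v$, and the slope of $uv$ is a weighted mean of the slopes of the two lines.

\paragraph{Red and blue edges.}
Suppose that the lines $l_\alpha,l_\beta,l_\gamma,l_\delta$ have slopes $a<b<c<d$ satisfying
\begin{equation}\label{eq:ratio}
\lambda:=\frac{c-b}{b-a}\cdot\frac{d-a}{d-c}\ \ge\ 1 .
\end{equation}
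Call the lines of $\LL$ with slope in $(a,b)$ \emph{red} and those with slope in $(c,d)$ \emph{blue}. A vertex inherits the color of its line, and an edge is red (blue) if both its endpoints are. The \emph{gaps} are the vertical strips
\[
G_{2s}=\{sN+\beta\le\varphi\le sN+\gamma\},\qquad
G_{2s+1}=\{sN+\delta\le\varphi\le (s+1)N+\alpha\},\qquad s\in\mathbb Z.
\]
The red vertices of sheet $s$ lie between $G_{2s-1}$ and $G_{2s}$, and the blue ones between $G_{2s}$ and $G_{2s+1}$. By (E1), a red or blue edge with both endpoints in one sheet meets no gap. We call the other red and blue edges \emph{long}. A long edge from sheet $s$ to sheet $s+1$ crosses exactly two gaps, namely $G_{2s}$ and $G_{2s+1}$ if it is red, and $G_{2s+1}$ and $G_{2s+2}$ if it is blue.

The gaps $G_j$ and $G_{j+4}$ cover the same sector of the plane, which we denote by $\Gamma_j$, with $j$ read modulo~$4$. Two disjoint long edges $e,f$ crossing $\Gamma_j$ meet its two bounding rays in the same order, by (J2). We write $e<_jf$ if $e$ is the one nearer to $K$.

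The reflection $y\mapsto-y$ is a symmetry of this setting. It replaces $(a,b,c,d)$ by $(-d,-c,-b,-a)$, which leaves $\lambda$ unchanged. It exchanges red and blue, and it sends $\varphi$ to $N-1-\varphi$, sheet $s$ to sheet $-s$, and $G_j$ to $G_{-j}$.

The next lemma is a four-edge counterpart of the unstretchable three-edge configuration of Fulek and Neuwirth~\cite[Lemma~2.4]{fn}.

\begin{lemma}\label{lem:pinwheel}
Let $f_0,f_1,f_2,f_3$ be pairwise disjoint long edges such that $f_j$ crosses $\Gamma_j$ and $\Gamma_{j+1}$. Then neither
\[
f_0<_1f_1<_2f_2<_3f_3<_0f_0
\]
nor the chain with all four inequalities reversed can hold.
\end{lemma}

\begin{proof}
By the reflection it suffices to exclude the displayed chain. Put the origin at $l_\alpha\cap l_\gamma\in K$, and let $\|p\|$ be the absolute value of the $x$-coordinate of a point $p$. The right side of $G_j$ covers a ray $R_j$, which lies on $l_\gamma$ for even $j$ and on $l_\alpha$ for odd $j$. Let $p_j=f_j\cap R_j$ and $q_j=f_j\cap R_{j+1}$. The chain says that $\|q_j\|<\|p_{j+1}\|$ for all $j$ modulo $4$.

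A line $y=\sigma x+t$ meets $l_\alpha$ where $|x|=|t|/|\sigma-a|$, and $l_\gamma$ where $|x|=|t|/|\sigma-c|$. By (E2), the slope $\sigma$ of $f_j$ is in $(a,b)$ for even $j$ and in $(c,d)$ for odd $j$. Hence
\[
\frac{\|q_j\|}{\|p_j\|}=\frac{c-\sigma}{\sigma-a}>\frac{c-b}{b-a}\quad(j\text{ even}),
\qquad
\frac{\|q_j\|}{\|p_j\|}=\frac{\sigma-a}{\sigma-c}>\frac{d-a}{d-c}\quad(j\text{ odd}).
\]
Going once around the chain gives $\|p_0\|>\lambda^2\|p_0\|$, contrary to~\eqref{eq:ratio}.
\end{proof}

\section{Non-Embeddability outside the core}

We shall deduce Theorem~\ref{thm:main} from the following statement, in which the embedding is only forbidden to avoid the core.

\begin{theorem}\label{thm:core}
There are an integer $N$ and a rooted tree $S$ with at most $N$ vertices such that the following holds. For every set $\LL$ of $N$ lines in general position, $S$ has a labelling by $\LL$ such that every embedding respecting it meets the core of $\LL$.
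\end{theorem}

We give the deduction first.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a large set $\LL$ is universal for trees. An embedding remains an embedding when its vertices are moved slightly, and there are only finitely many labelled trees to consider. So every small enough perturbation of $\LL$ is also universal for trees, and we may assume that $\LL$ is in general position.

Let $m=12N+14$. Lemma~\ref{lem:cores} gives disjoint subsets $\LL_0,\dots,\LL_m$ of $\LL$, each of size $3N$, whose cores $K_0,\dots,K_m$ are pairwise disjoint, with no line meeting three of them. Build a tree from a root $r$ with three children $v_1,v_2,v_3$, and label these four vertices by lines of $\LL_0$. For $1\le i\le3$ and $1\le j\le m$, join $v_i$ to the root of a new copy $S_{ij}$ of $S$. Split $\LL_j$ into three sets of $N$ lines, and use them to label $S_{1j},S_{2j},S_{3j}$ as in Theorem~\ref{thm:core}. Finally, attach a leaf to $r$ for each unused line of $\LL$.

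By universality some embedding respects this labelling, and in it every $S_{ij}$ meets $K_j$. Let $E_j$ be the union of the three edges $rv_i$ and the three branches leading to $S_{1j},S_{2j},S_{3j}$. It has at most $3N+3$ edges, each meeting at most two cores. Hence there are at most $m(6N+6)<\binom m2$ ordered pairs $(j,k)$ in $\{1,\dots,m\}^2$ for which $E_j$ meets $K_k$. So for some $j\ne k$, the set $E_j$ avoids $K_k$ and $E_k$ avoids $K_j$. This contradicts Lemma~\ref{lem:fork} with $X=K_j$ and $Y=K_k$.
\end{proof}

\paragraph{Outline of the proof of Theorem~\ref{thm:core}.}
We first construct a tree that must spread over many sheets. Attaching red and blue copies of it near a common root gives many winding paths of alternating colors. Ten of them first reach five consecutive gaps in the same order. Lemma~\ref{lem:pinwheel} then forces two lifts of the tree to intersect.

\medskip
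Let $W_0$ be a single vertex. The tree $W_{k+1}$ has a root with three children, each of which is joined to the roots of two copies of $W_k$, one called \emph{low} and one called \emph{high}. Every labelling of $W_0$ is \emph{sorted}. A labelling of $W_{k+1}$ is \emph{sorted} if it is sorted on each of the six copies, and its lines, listed by increasing slope, go first to the low copies, then to the root and its children, and then to the high copies. Any $|V(W_k)|$ lines with distinct slopes admit a sorted labelling of $W_k$.

\begin{lemma}\label{lem:wind}
Let $\LL=\{l_0,\dots,l_{N-1}\}$ be as in Section~2. If an embedding of $W_k$ respects a sorted labelling by $\LL$ and avoids the core, then each of its lifts has two vertices whose sheets differ by at least $k$.
\end{lemma}

\begin{proof}
We use induction, the case $k=0$ being trivial. Suppose that a lift of $W_{k+1}$ has all its vertices in sheets $s,\dots,s+k$. By induction, each of the six copies of $W_k$ has a vertex in sheet $s$ and a vertex in sheet $s+k$. Let $p$ be the largest index of a line used by a low copy, and $q$ the smallest index of a line used by a high copy. Consider the disjoint half-planes
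\[
X=\{\varphi\le sN+p\},\qquad Y=\{\varphi\ge(s+k)N+q\}
\]
of the cover. Every low copy has a vertex in $X$, and all vertices outside the low copies avoid $X$. The same holds for the high copies and $Y$. By (E1), an edge avoids $X$ or $Y$ whenever both its endpoints do. This contradicts Lemma~\ref{lem:fork}, applied in the $(\varphi,h)$-plane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
The tree $S$ has a root $r$ with $120$ children, each of which is joined to the roots of two copies of $W_{11}$, one \emph{red} and one \emph{blue}. Let $M=120\,|V(W_{11})|$ and $N=4M+5$, so that $|V(S)|=2M+121\le N$.

Given $\LL=\{l_0,\dots,l_{N-1}\}$, let $\sigma_i$ be the slope of $l_{i(M+1)}$ for $0\le i\le4$. Put
\[
(a,b,c,d)=\begin{cases}
(\sigma_0,\sigma_1,\sigma_2,\sigma_3)&\text{if }\sigma_2-\sigma_1\ge\sigma_3-\sigma_2,\\
(\sigma_1,\sigma_2,\sigma_3,\sigma_4)&\text{otherwise.}
\end{cases}
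\]
Then $c-b$ is at least one of $b-a$ and $d-c$, while $d-a$ exceeds both. So~\eqref{eq:ratio} holds. Each of the intervals $(a,b)$, $(b,c)$, $(c,d)$ contains the slopes of $M$ lines. Give the red copies sorted labellings by disjoint sets of red lines, and do the same for blue. Label $r$ and its children by lines with slopes in $(b,c)$.

Suppose that some embedding respects this labelling and avoids the core. Rotating the plane by $\pi$ if necessary, we may assume that $r$ is on a positive ray. We work with the lift in which $r$ lies in sheet $0$, and reach a contradiction in three stages.

\paragraph{Stage 1.}
We find sixty paths that wind in the same direction. By Lemma~\ref{lem:wind}, every copy of $W_{11}$ has a vertex in a sheet $s$ with $|s|\ge6$. Through each child of $r$ choose a path from $r$ to such a vertex. Going counterclockwise around $r$, let the paths enter a red and a blue copy alternately, and call them red and blue accordingly.

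Stop each path when it first reaches the boundary of the strip $-5N-1\le\varphi\le6N$. By (J1), the paths that end on a given side of the strip are consecutive around $r$. One side receives at least $60$ paths, and by the reflection we may assume that it is the right side. We obtain paths $P_1,\dots,P_{60}$, numbered counterclockwise and alternating in color, which share only $r$ and end on $\varphi=6N$.

\paragraph{Stage 2.}
We find ten paths that reach the gaps $G_6,\dots,G_{10}$ in the same order. These gaps lie in the strip $3N<\varphi<6N$. For $6\le j\le10$, let $P_i^j$ be the part of $P_i$ from $r$ to its first point in $G_j$, and let $e_i^j$ be the edge containing that point. By (E1), the first two edges of $P_i$ stay in $\varphi<3N$. Hence $e_i^j$ is a long edge of the same color as $P_i$, and $P_i$ traverses it from left to right. Since a long edge crosses two consecutive gaps,
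\begin{equation}\label{eq:same}
e_i^6=e_i^7,\quad e_i^8=e_i^9\quad\text{if $P_i$ is red;}\qquad
e_i^7=e_i^8,\quad e_i^9=e_i^{10}\quad\text{if $P_i$ is blue.}
\end{equation}

Fix $j$ and apply (J1) in the half-plane to the left of $G_j$. From bottom to top, the arcs $P_1^j,\dots,P_{60}^j$ end in a cyclic shift of the order $1,\dots,60$. Thus $e_i^j<_je_{i+1}^j$ holds for all $i<60$ with at most one exception. The five values of $j$ give at most five exceptional indices, so one of the six blocks $\{1,\dots,10\},\dots,\{51,\dots,60\}$ contains none. Renaming its paths $P_1,\dots,P_{10}$, we have
\begin{equation}\label{eq:order}
e_1^j<_je_2^j<_j\dots<_je_{10}^j\qquad\text{for }6\le j\le10.
\end{equation}

\paragraph{Stage 3.}
In the plane $\Gamma_6=\Gamma_{10}$, so the edges $e_i^6$ and $e_k^{10}$, $i\ne k$, can be compared by $<_6$. Let $1\le i\le7$. If $P_i$ is red, then~\eqref{eq:same} and~\eqref{eq:order} give
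\[
e_i^6=e_i^7\ <_7\ e_{i+1}^7=e_{i+1}^8\ <_8\ e_{i+2}^8=e_{i+2}^9\ <_9\ e_{i+3}^9=e_{i+3}^{10}.
\]
By Lemma~\ref{lem:pinwheel} this chain cannot close up, so $e_i^6<_6e_{i+3}^{10}$. If $P_i$ is blue, then
\[
e_i^{10}=e_i^9\ <_9\ e_{i+1}^9=e_{i+1}^8\ <_8\ e_{i+2}^8=e_{i+2}^7\ <_7\ e_{i+3}^7=e_{i+3}^{6},
\]
and the reversed case of the lemma gives $e_i^{10}<_6e_{i+3}^6$.

Apply this for $i=1,4,7$. The colors of $P_1,P_4,P_7$ alternate, so we obtain
\[
e_1^6<_6e_4^{10}<_6e_7^6<_6e_{10}^{10}
\qquad\text{or}\qquad
e_1^{10}<_6e_4^6<_6e_7^{10}<_6e_{10}^6 .
\]
Let $\tau$ be the deck transformation $\varphi\mapsto\varphi-2N$, which takes $G_{10}$ to $G_6$. In the first case consider the arcs $P_1^6\cup P_7^6$ and $\tau(P_4^{10}\cup P_{10}^{10})$. In the second case consider $P_4^6\cup P_{10}^6$ and $\tau(P_1^{10}\cup P_7^{10})$. Both arcs lie in the closed half-plane to the left of $G_6$, and their endpoints alternate on its boundary. By (J2) they intersect. But they belong to different lifts of $S$, and different lifts are disjoint. This contradiction proves the theorem.
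\end{proof}

\section{Concluding remarks}

For each $n\ge n_0$, the proof uses a single tree of depth $26$, and only the labelling depends on the lines. The constants were chosen to keep the argument short. Our $n_0$ is a Ramsey number for six-element sets, and we claim no improvement on the threshold of~\cite{fn}. Fulek and Neuwirth asked for a proof with a threshold nearer to the true one, and this note does not provide that. It would also be interesting to know the smallest depth of a tree that can serve in Theorem~\ref{thm:main}.

\end{document}
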